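\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LOH}{L^p(\Omega;H)}
\newcommand{\LO}[1]{L^p(\Omega;\dot H^{#1})}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[The sharp range of optimal regularity for semilinear SPDE]
{The Sharp Range of Optimal Regularity\\
for Semilinear Stochastic Partial Differential\\
Equations with Multiplicative Noise}
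\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruse and Larsson proved that the mild solution of a semilinear parabolic
stochastic equation with Lipschitz coefficients is bounded in
$L^p(\Omega;\dot H^{1+r})$ if the diffusion coefficient grows linearly in
$\dot H^r$ and $r<1$. We determine what happens for all $r\ge1$ and
$p\in[2,\infty)$. The bound remains true for $r=1$, which gives
$H^2$-regularity at every time. For $1<r<2$ it holds up to a factor
$(1+\log(T/t))^{1/2}$, and this factor is sharp. For $r\ge2$ the solution
may lie outside $\dot H^{1+r}$ almost surely at a prescribed time. The proof
replaces the H\"older continuity of the solution by the Lipschitz continuity
in time of its law.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the mild solution, with values in a Hilbert space $H$, of the
stochastic partial differential equation (SPDE)
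\begin{equation}\label{eq:spde}
\begin{split}
 \dd X(t)+[AX(t)+F(X(t))]\dd t&=G(X(t))\dd W(t),\quad 0\le t\le T,\\
 X(0)&=X_0 .
\end{split}
\end{equation}
Here $A$ is a positive self-adjoint operator, $W$ is a $Q$-Wiener process,
and $F$ and $G$ are globally Lipschitz continuous. We use the scale of spaces
$\dot H^s=D(A^{s/2})$. The model case is $A=-\Delta$ with Dirichlet
conditions on a smooth or convex bounded domain $\D$, where
$\dot H^1=H^1_0(\D)$ and $\dot H^2=H^2(\D)\cap H^1_0(\D)$.

Suppose that $G$, which is Lipschitz continuous only with respect to the norm
of $H$, obeys a linear growth bound in $\dot H^r$. For $r\in[0,1)$ Jentzen
and R\"ockner \cite{JR} showed that $X$ is bounded in $\LO{s}$ for all
$s<1+r$. Kruse and Larsson \cite[Th.~3.1]{KL} reached the exponent $1+r$:
\begin{equation}\label{eq:KL}
 \sup_{t\in[0,T]}\|X(t)\|_{\LO{1+r}}<\infty,\qquad p\in[2,\infty).
\end{equation}
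This exponent is best possible already for additive noise. Their proof
compares $G(X(\sigma))$ with $G(X(t))$ inside the stochastic convolution and
needs $X$ to be H\"older continuous with an exponent larger than $r/2$. It is
therefore confined to $r<1$, and they obtain the case $r=1$ only for additive
noise.

To our knowledge this restriction has not been removed since. Hong and Liu
\cite{HL} admit every $r\ge0$, but stay strictly below the exponent $1+r$.
Naik and Tripathi \cite[Th.~4.1]{NT} extend \eqref{eq:KL} to rough initial
values and rough noise, for exponents below $2$. They describe $\dot H^2$ as
a barrier for multiplicative noise under Lipschitz and linear growth
conditions. The case $r=1$ matters in numerical analysis, because $\dot H^2$
is the regularity that corresponds to the full order of piecewise linear
finite elements. The error bounds of order $1+r$ in \cite{Kruse,HXT} are
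stated for $r<1$.

We show that the true threshold is $r=2$. More precisely, Theorems
\ref{th:space} and \ref{th:sharp} give the following picture for every
$p\in[2,\infty)$.
\begin{itemize}
\item For $0\le r\le1$ the bound \eqref{eq:KL} holds.
\item For $1<r<2$ we have
$\|X(t)\|_{\LO{1+r}}\le C(1+\log(T/t))^{1/2}$ for all $t\in(0,T]$, and the
order of growth as $t\to0$ cannot be reduced.
\item For $r\ge2$ it can happen that $X(t_*)\notin\dot H^{1+r}$ almost
surely, at any prescribed time $t_*>0$.
\end{itemize}
No smoothness of the coefficients and no nondegeneracy of the noise is
assumed.

These statements concern every single time. Stochastic maximal regularity
\cite{NVW} gives $X\in L^p((0,T)\times\Omega;\dot H^{1+r})$ with no upper
bound on $r$, but this only controls almost every time. In fact, the case
$r=1$ cannot follow from an estimate for stochastic convolutions with
$\frac12$-H\"older integrands; see the remarks in Section \ref{sec:opt}.

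Instead we use that \eqref{eq:spde} is autonomous. If the equation is run at
a slightly different speed with the same Wiener process, one sees that the
law of $X(t)$ is locally Lipschitz continuous in $t>0$ for the Wasserstein
distance. This device has well-known relatives: the parameter trick of
Angenent \cite{Ang} for deterministic parabolic equations, and the coupling
of diffusions on different time scales, used for instance by Kuwada
\cite{Kuw}. We combine it with the comparison argument of \cite{KL}. For
$p>2$ the laws at single times do not suffice. We then divide the spectrum of
$A$ into blocks of doubly exponential size, estimate each block by averaging
over the speed, and add the blocks by a martingale inequality.

Section \ref{sec:prel} fixes the assumptions and collects the known facts
that we need. Section \ref{sec:space} contains the main theorem and its
proof. Continuity in time is treated in Section \ref{sec:time}. In Section
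\ref{sec:opt} we apply the results to the stochastic heat equation and
construct the counterexamples.

\section{Preliminaries}\label{sec:prel}

We keep the notation of \cite{KL}. The space $(H,(\cdot,\cdot),\|\cdot\|)$ is
a separable real Hilbert space, and $A$ is self-adjoint and positive definite
with compact inverse. Its eigenvalues are $0<\lambda_1\le\lambda_2\le\dots$,
with orthonormal eigenbasis $(e_n)_{n\ge1}$. For $s\in\R$ the space
$\dot H^s$ has the norm $\|x\|_s^2=\sum_n\lambda_n^s(x,e_n)^2$. We write
$\Pi_Nx=\sum_{n\ge N}(x,e_n)e_n$. The semigroup $E(t)=\ee^{-tA}$ satisfies,
for $\alpha\ge0$, $\nu\in[0,1]$ and $t>0$,
\begin{equation}\label{eq:sg}
 \|A^\alpha E(t)\|\le C(\alpha)t^{-\alpha},\qquad
 \|A^{-\nu}(E(t)-I)\|\le t^\nu .
\end{equation}

The possibly cylindrical $Q$-Wiener process $W$ on a separable Hilbert space
$U$ is defined on $(\Omega,\F,P)$ with respect to a normal filtration
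$(\F_t)_{t\in[0,T]}$. We fix an orthonormal basis $(\psi_m)$ of
$U_0=Q^{1/2}(U)$. By $L^0_{2,s}$ we mean the Hilbert--Schmidt operators from
$U_0$ to $\dot H^s$, and $L^0_2=L^0_{2,0}$.

Throughout, $r\ge0$, $p\in[2,\infty)$ and $q=p/2$. We abbreviate
$L^q=L^q(\Omega;\R)$. The coefficients are deterministic and satisfy the
following conditions with some constant $L$.

\begin{assumption}\label{as:G}
The map $G\colon H\to L^0_2$ sends $\dot H^r$ into $L^0_{2,r}$, and for
$x,y\in H$, $z\in\dot H^r$,
\[
 \|G(x)-G(y)\|_{L^0_2}\le L\|x-y\|,\qquad
 \|G(z)\|_{L^0_{2,r}}\le L(1+\|z\|_r).
\]
\end{assumption}

\begin{assumption}\label{as:F}
The map $F\colon H\to\dot H^{-1}$ sends $\dot H^r$ into $\dot H^{r-1}$, and
for $x,y\in H$, $z\in\dot H^r$,
\[
 \|F(x)-F(y)\|_{-1}\le L\|x-y\|,\qquad \|F(z)\|_{r-1}\le L(1+\|z\|_r).
\]
\end{assumption}

\begin{assumption}\label{as:X0}
$X_0$ is $\F_0$-measurable and $M:=1+\|X_0\|_{\LO{1+r}}<\infty$.
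\end{assumption}

In Sections \ref{sec:prel}--\ref{sec:time} the letter $C$ stands for
constants that depend only on $p$, $r$, $T$, $L$ and $\lambda_1$, unless
further arguments are shown. The Burkholder--Davis--Gundy inequality
\cite[Lemma~7.2]{DZ} and Minkowski's inequality give, for predictable $\Phi$,
\begin{equation}\label{eq:bdg}
 \Big\|\int_0^t\Phi\dd W\Big\|_{\LOH}^2
 \le C\Big\|\int_0^t\|\Phi\|_{L^0_2}^2\dd\sigma\Big\|_{L^q}
 \le C\int_0^t\|\Phi\|_{L^p(\Omega;L^0_2)}^2\dd\sigma .
\end{equation}

Let $\xi\in\LOH$ be $\F_0$-measurable. By \cite[Th.~2.1 and 2.3]{HL}, whose
hypotheses hold with the kernels $Ct^{-1/2}$ for $F$ and $C$ for $G$, there
is a predictable process $X^\xi$, bounded in $\LOH$ and unique up to
modification, such that
\begin{equation}\label{eq:mild}
\begin{split}
 X^\xi(t)=E(t)\xi&-\int_0^tE(t-\sigma)F(X^\xi(\sigma))\dd\sigma\\
 &+\int_0^tE(t-\sigma)G(X^\xi(\sigma))\dd W(\sigma),
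\end{split}
\end{equation}
and if $\xi\in\LO{r}$, then
\begin{equation}\label{eq:apriori}
 \sup_{t\in[0,T]}\|X^\xi(t)\|_{\LO{r}}\le C\big(1+\|\xi\|_{\LO{r}}\big).
\end{equation}
We put $X=X^{X_0}$. Two further standard properties will be used.
\begin{itemize}
\item[(U)] The finite-dimensional distributions of $X^\xi$ are determined by
$A$, $F$, $G$, $Q$ and the law of $\xi$.
\item[(M)] For Borel functions $f\colon H\to[0,\infty]$ and
$0\le s\le t\le T$ we have $\E[f(X(t))\,|\,\F_s]=(P_{t-s}f)(X(s))$, where
$P_tf(x)=\E[f(X^x(t))]$.
\end{itemize}
For Lipschitz maps $F\colon H\to H$ see \cite[Ch.~7 and 9]{DZ}. Both
properties extend to our setting on replacing $F$ by $(I-\Pi_N)F$. Indeed, by
Gronwall's lemma the corresponding solutions converge in $L^2(\Omega;H)$ as
$N\to\infty$, and are Lipschitz continuous in the initial value uniformly in
$N$.

We also recall that the finite-dimensional distributions of a measurable
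process $Y$ determine the law of $\int_0^Tf(\sigma,Y(\sigma))\dd\sigma$ for
Borel $f\ge0$. For bounded $f$ one computes the moments by Fubini's theorem,
and the general case follows by monotone convergence.

\begin{remarks}
1. Assumptions \ref{as:G} and \ref{as:X0} are those of \cite{KL}. There $F$
is Lipschitz continuous from $H$ to $\dot H^{r-1}$, which implies Assumption
\ref{as:F}. The weaker form used here is taken from \cite[Cor.~2.1]{HL}.

2. Coefficients $F(t,x)$, $G(t,x)$ are covered if the Lipschitz conditions
hold jointly in $(t,x)$ and the growth bounds are uniform in $t$. Extend them
constantly in $t$ outside $[0,T]$, pass to $H\oplus\R$ and $A\oplus1$, and
let the new coordinate solve $\dd y+[y-(1+y)]\dd t=0$, $y(0)=0$.
\end{remarks}

\section{Spatial regularity}\label{sec:space}

The main result reads as follows. It is new for $r\ge1$. We include $r<1$
because the estimate behind it is needed again in Section \ref{sec:time}.

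\begin{theorem}[Spatial regularity]\label{th:space}
Let $r\in[0,2)$ and $p\in[2,\infty)$, and let Assumptions
\ref{as:G}--\ref{as:X0} hold. Then, for every $t\in(0,T]$, we have
$X(t)\in\dot H^{1+r}$ almost surely and
\[
 \|X(t)\|_{\LO{1+r}}\le C\big(1+\|X_0\|_{\LO{1+r}}\big)\cdot
 \begin{cases}
 1,&0\le r\le1,\\
 \big(1+\log\frac Tt\big)^{1/2},&1<r<2.
 \end{cases}
\]
\end{theorem}

The proof is prepared by five lemmas. To treat $F$ and $G$ together we set,
for $x\in H$ and $u>0$,
\begin{gather*}
 \varphi_n(x)=\Big(\lambda_n^{-1}(F(x),e_n)^2
 +\sum_m(G(x)\psi_m,e_n)^2\Big)^{1/2},\\
 f_n(x)=\lambda_n^r\varphi_n(x)^2,\qquad k_n(u)=\lambda_n\ee^{-\lambda_nu}.
\end{gather*}
For $J\subset\N$ and $0\le\alpha\le\beta\le t\le T$ let
\[
 f_J=\sum_{n\in J}f_n,\qquad
 Z_J(t;\alpha,\beta)=\sum_{n\in J}\int_\alpha^\beta k_n(u)f_n(X(t-u))\dd u .
\]
The subscript $\ge N$ refers to $J=\{N,N+1,\dots\}$. The growth bounds and
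\eqref{eq:apriori} give
\begin{gather}
 f_{\N}(x)=\|F(x)\|_{r-1}^2+\|G(x)\|_{L^0_{2,r}}^2\le2L^2(1+\|x\|_r)^2,
 \label{eq:growth}\\
 \mu_N:=\sup_{\sigma\in[0,T]}\|f_{\ge N}(X(\sigma))\|_{L^q}\le CM^2 .
 \label{eq:mu}
\end{gather}
By the reverse triangle inequality,
$\sum_n|\varphi_n(x)-\varphi_n(y)|^2\le2L^2\|x-y\|^2$. Hence, for all weights
$w_n\ge0$,
\begin{equation}\label{eq:compare}
 \sum_{n\in J}w_nf_n(x)\le2\sum_{n\in J}w_nf_n(y)
 +4L^2\sup_{n\in J}(w_n\lambda_n^r)\,\|x-y\|^2 .
\end{equation}
The kernels $k_n$ are decreasing and satisfy
\begin{equation}\label{eq:kernel}
 \int_0^\infty k_n(u)\dd u=1,\qquad
 k_n(u)\le\min\big(\lambda_n,\,u^{-1},\,\lambda_n^{-1}u^{-2}\big).
\end{equation}

The first lemma reduces the theorem to an estimate of $Z$.

\begin{lemma}\label{lem:reduce}
For $N\ge1$ and $t\in[0,T]$,
\[
 \|\Pi_N(X(t)-E(t)X_0)\|_{\LO{1+r}}^2\le C\|Z_{\ge N}(t;0,t)\|_{L^q}.
\]
\end{lemma}

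\begin{proof}
Write $F_n(u)=(F(X(t-u)),e_n)$. The Cauchy--Schwarz inequality gives
\begin{align*}
 \lambda_n^{1+r}\Big(\int_0^t\ee^{-\lambda_nu}F_n(u)\dd u\Big)^2
 &\le\lambda_n^{r}\int_0^t\ee^{-\lambda_nu}F_n(u)^2\dd u\\
 &\le\int_0^tk_n(u)f_n(X(t-u))\dd u .
\end{align*}
Summing over $n\ge N$ bounds the drift term in \eqref{eq:mild}. For the
stochastic term use the first inequality in \eqref{eq:bdg} and
\[
 \|A^{\frac{1+r}2}\Pi_NE(u)G(x)\|_{L^0_2}^2\le\sum_{n\ge N}k_n(u)f_n(x).
 \qedhere
\]
\end{proof}

The next lemma is classical. Part (i) is the dual form of the
Hardy--Littlewood maximal inequality; this duality is also used in
\cite{NVW}. For (ii) and (iii) see \cite{Bur}. We recall the short proofs.

\begin{lemma}\label{lem:classical}
Let $q\in[1,\infty)$.

(i) For measurable $g_n\colon\R\to[0,\infty)$, and with $k_n=0$ on
$(-\infty,0]$,
\[
 \Big\|\sum_nk_n*g_n\Big\|_{L^q(\R)}\le C(q)\Big\|\sum_ng_n\Big\|_{L^q(\R)}.
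\]

(ii) For a filtration $(\G_i)_{i\ge0}$ and random variables $\xi_i\ge0$,
$i\ge1$,
\[
 \Big\|\sum_i\E[\xi_i\,|\,\G_{i-1}]\Big\|_{L^q}
 \le q\Big\|\sum_i\xi_i\Big\|_{L^q}.
\]

(iii) If, moreover, each $\xi_i$ is $\G_i$-measurable, then
\[
 \Big\|\sum_i\xi_i\Big\|_{L^q}
 \le C(q)\Big\|\sum_i\E[\xi_i\,|\,\G_{i-1}]\Big\|_{L^q}
 +C(q)\Big(\sum_i\|\xi_i\|_{L^q}^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
For $q=1$ everything follows from Fubini's theorem. Let $q>1$ and let $q'$ be
the conjugate exponent. For (i) take $0\le w\in L^{q'}(\R)$ and put
$w^*(\sigma)=\sup_{h>0}h^{-1}\int_\sigma^{\sigma+h}w$. Since $k_n$ is
decreasing on $(0,\infty)$ with integral one,
$\int w\,(k_n*g_n)\le\int w^*g_n$. Now sum over $n$ and use
$\|w^*\|_{L^{q'}(\R)}\le C(q)\|w\|_{L^{q'}(\R)}$. The same argument, with
$w^*=\sup_i\E[w\,|\,\G_i]$ and Doob's inequality, proves (ii).

In (iii) we may assume that the sum is finite and that $\xi_i\in L^q$. Let
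$s_i$ be the partial sums and $s$ the full sum. Then
$s_i^q-s_{i-1}^q\le C(q)(s_{i-1}^{q-1}\xi_i+\xi_i^q)$. As $s_{i-1}$ is
$\G_{i-1}$-measurable and $s_{i-1}\le s$, we get
\[
 \E[s^q]\le C(q)\,\E\Big[s^{q-1}\sum_i\E[\xi_i\,|\,\G_{i-1}]\Big]
 +C(q)\sum_i\E[\xi_i^q].
\]
Young's inequality finishes the proof.
\end{proof}

The following lemma takes the place of H\"older continuity. The point is that
its bound is linear in $1-a$, whereas $X(at)-X(t)$ is in general only of size
$\sqrt{(1-a)t}$.

\begin{lemma}\label{lem:speed}
Let $r\ge1$, $a\in[\frac12,1]$, and let $\xi\in\LO{r}$ be $\F_0$-measurable.
There is a predictable process $X_a^\xi$ with the same finite-dimensional
distributions as $(X^\xi(at))_{t\in[0,T]}$ such that
\[
 \|X_a^\xi(t)-X^\xi(t)\|_{\LOH}
 \le C(1-a)\sqrt t\,\big(1+\|\xi\|_{\LO{r}}\big),\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
Let $Y=X_a^\xi$ be the mild solution of
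\[
 \dd Y+a[AY+F(Y)]\dd t=\sqrt a\,G(Y)\dd W,\qquad Y(0)=\xi .
\]
The process $X^\xi(a\,\cdot)$ solves the same equation with $W$ replaced by
$a^{-1/2}W(a\,\cdot)$, which is a $Q$-Wiener process for the filtration
$(\F_{at})$. Property (U), applied to $aA$, $aF$, $\sqrt aG$, gives the
assertion on the distributions. In particular $Y$ satisfies
\eqref{eq:apriori}. Put $K=1+\|\xi\|_{\LO{r}}$. Because $r\ge1$, we obtain
\begin{equation}\label{eq:Ybound}
 \|AY(\sigma)+F(Y(\sigma))\|_{\LO{-1}}
 +\|G(Y(\sigma))\|_{L^p(\Omega;L^0_2)}\le CK .
\end{equation}

The coordinates of $Y$ and $X^\xi$ in the basis $(e_n)$ satisfy scalar It\^o
equations. Subtracting these and applying the variation of constants formula
in each coordinate, we find
\begin{align*}
 Y(t)-X^\xi(t)
 &=(1-a)\int_0^tE(t-\sigma)[AY(\sigma)+F(Y(\sigma))]\dd\sigma\\
 &\quad-(1-\sqrt a)\int_0^tE(t-\sigma)G(Y(\sigma))\dd W(\sigma)\\
 &\quad-\int_0^tE(t-\sigma)[F(Y(\sigma))-F(X^\xi(\sigma))]\dd\sigma\\
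 &\quad+\int_0^tE(t-\sigma)[G(Y(\sigma))-G(X^\xi(\sigma))]\dd W(\sigma).
\end{align*}
The function $d(t)=\|Y(t)-X^\xi(t)\|_{\LOH}$ is bounded. From \eqref{eq:sg},
\eqref{eq:bdg}, \eqref{eq:Ybound} and $1-\sqrt a\le1-a$ it follows that
\[
 d(t)\le CK(1-a)\sqrt t+C\int_0^t(t-\sigma)^{-1/2}d(\sigma)\dd\sigma
 +C\Big(\int_0^td(\sigma)^2\dd\sigma\Big)^{1/2}.
\]
H\"older's inequality gives
$d(t)^4\le CK^4(1-a)^4t^2+C\int_0^td(\sigma)^4\dd\sigma$, and Gronwall's
lemma yields the claim.
\end{proof}

We write $X_a=X_a^{X_0}$. Next we estimate the contribution of a bounded
range of frequencies, both in norm and in conditional mean.

\begin{lemma}\label{lem:block}
Let $r\ge1$, $0<4h\le\tau\le t\le T$ and $\Lambda\ge1/h$. Let
$J\subset\{n:\lambda_n\le\Lambda\}$ and put
$\varepsilon=\Lambda^{1+r}h^3/\tau$. Then
\begin{equation}\label{eq:block1}
 \|Z_J(t;0,h)\|_{L^q}\le C\|f_J(X(t))\|_{L^q}+C\varepsilon M^2
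\end{equation}
and, almost surely,
\begin{equation}\label{eq:block2}
 \E[Z_J(t;0,h)\,|\,\F_{t-\tau}]\le2\,\E[f_J(X(t))\,|\,\F_{t-\tau}]
 +C\varepsilon(1+\|X(t-\tau)\|_r)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $Z(s)=Z_J(s;0,h)$. Take $s\in[t-h,t]$ and $a=s/t$, so that
$a\ge\frac12$ and $1-a\le h/t$. By \eqref{eq:compare} with
$w_n=k_n(u)\le\Lambda$,
\begin{align*}
 Z(t)&\le2\sum_{n\in J}\int_0^hk_n(u)f_n(X_a(t-u))\dd u\\
 &\quad+C\Lambda^{1+r}\int_0^h\|X_a(t-u)-X(t-u)\|^2\dd u .
\end{align*}
By Lemma \ref{lem:speed} the last term has $L^q$-norm at most
$C\Lambda^{1+r}h^3t^{-1}M^2\le C\varepsilon M^2$. The sum in the first term
has the same law as
\[
 \sum_{n\in J}\int_0^hk_n(u)f_n(X(s-au))\dd u
 =\frac1a\sum_{n\in J}\int_0^{ah}k_n(v/a)f_n(X(s-v))\dd v ,
\]
which is at most $2Z(s)$ because $k_n$ is decreasing. Therefore
\begin{equation}\label{eq:shift}
 \|Z(t)\|_{L^q}\le4\inf_{s\in[t-h,t]}\|Z(s)\|_{L^q}+C\varepsilon M^2 .
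\end{equation}
Let $g_n(\sigma)=f_n(X(\sigma))$ for $\sigma\in[t-2h,t]$ and $g_n=0$
elsewhere. Then $Z\le\sum_{n\in J}k_n*g_n$ on $[t-h,t]$. We apply Lemma
\ref{lem:classical}(i) for each $\omega$ and take expectations:
\begin{equation}\label{eq:average}
 \frac1h\int_{t-h}^t\|Z(s)\|_{L^q}^q\dd s
 \le\frac Ch\int_{t-2h}^t\|f_J(X(\sigma))\|_{L^q}^q\dd\sigma .
\end{equation}
For $\sigma\in[t-2h,t]$ we use Lemma \ref{lem:speed} again, now with
$a=\sigma/t\ge\frac12$. Together with \eqref{eq:compare} for $w_n=1$ it gives
\[
 \|f_J(X(\sigma))\|_{L^q}=\|f_J(X_a(t))\|_{L^q}
 \le2\|f_J(X(t))\|_{L^q}+C\Lambda^rh^2t^{-1}M^2 .
\]
Here $\Lambda^rh^2t^{-1}\le\varepsilon$, since $\Lambda h\ge1$. Inserting
this into \eqref{eq:average} and using \eqref{eq:shift} proves
\eqref{eq:block1}.

By (M), the left-hand side of \eqref{eq:block2} equals $\zeta(X(t-\tau))$,
where
\[
 \zeta(x)=\int_0^h\sum_{n\in J}k_n(u)\,\E[f_n(X^x(\tau-u))]\dd u .
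\]
Fix $x\in\dot H^r$ and $u\in(0,h]$, and let $a=1-u/\tau$. Then $X^x(\tau-u)$
has the law of $X_a^x(\tau)$. By \eqref{eq:compare} and Lemma
\ref{lem:speed} the integrand is at most
\[
 2\sum_{n\in J}k_n(u)P_\tau f_n(x)
 +C\Lambda^{1+r}u^2\tau^{-1}(1+\|x\|_r)^2 .
\]
Integration and \eqref{eq:kernel} yield
$\zeta(x)\le2P_\tau f_J(x)+C\varepsilon(1+\|x\|_r)^2$. Since
$X(t-\tau)\in\dot H^r$ almost surely, \eqref{eq:block2} follows by another
application of (M).
\end{proof}

Adding up the frequency ranges gives the key estimate.

\begin{lemma}\label{lem:key}
Let $r\in[0,2)$. There is $\gamma=\gamma(r)>0$ such that, for all $N\ge1$,
$t\in(0,T]$ and $\delta\in(0,\frac14]$,
\[
 \|Z_{\ge N}(t;0,t)\|_{L^q}
 \le C\mu_N\log\frac1\delta+CM^2t^{1-r}\delta^\gamma .
\]
\end{lemma}

\begin{proof}
For $r<1$ we argue as in \cite{KL} and take $\gamma=1-r$. Since
$k_n(u)\le1/u$, we have
$\|Z_{\ge N}(t;\delta t,t)\|_{L^q}\le\mu_N\log(1/\delta)$. By
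\eqref{eq:compare} and $\lambda_n^rk_n(u)\le Cu^{-1-r}$,
\[
 Z_{\ge N}(t;0,\delta t)\le2f_{\ge N}(X(t))
 +C\int_0^{\delta t}u^{-1-r}\|X(t-u)-X(t)\|^2\dd u .
\]
The claim follows from $\|X(t-u)-X(t)\|_{\LOH}^2\le CM^2u$. This is the case
$s=0$ of Theorem \ref{th:holder}, whose proof does not use the present
section.

Now let $1\le r<2$. Since $1+r<3$, we can choose first $\kappa>1$ close to
$1$ and then a large integer $\ell$ such that
\[
 \gamma:=3-(1+r)\kappa^2-\kappa^{-\ell}>0,\qquad\kappa^\ell\ge2 .
\]
This is the only use of $r<2$. For $m\ge0$ put $\delta_m=\delta^{\kappa^m}$
and $h_m=t\delta_m$. From $\kappa^m\ge1+m(\kappa-1)$ and $\delta\le\frac14$
we get
\begin{equation}\label{eq:geom}
 \sum_{m\ge0}\delta_m^\beta\le C(\beta,\kappa)\,\delta^\beta
 \qquad\text{for every }\beta>0 .
\end{equation}
We partition $\{n\ge N\}$ into the sets
\begin{align*}
 J_*&=\{n\ge N:\lambda_n\le1/h_{\ell+1}\},\\
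 J_m&=\{n\ge N:1/h_{m+1}<\lambda_n\le1/h_{m+2}\},\qquad m\ge\ell .
\end{align*}
With $V_m=Z_{J_m}(t;h_{m+3},h_m)$ we then have
\begin{align*}
 Z_{\ge N}(t;0,t)&=Z_{J_*}(t;0,t)
 +\sum_{m\ge\ell}\big(Z_{J_m}(t;0,h_{m+3})+Z_{J_m}(t;h_m,t)\big)
 +\sum_{m\ge\ell}V_m\\
 &=:S_1+S_2+S_3 .
\end{align*}

The first two terms only require Minkowski's inequality and
\eqref{eq:kernel}. Indeed,
\[
 \|S_1\|_{L^q}\le\mu_N\int_0^t\min(h_{\ell+1}^{-1},u^{-1})\dd u
 =\mu_N\Big(1+\kappa^{\ell+1}\log\frac1\delta\Big).
\]
For $n\in J_m$ we have $k_n(u)\le\min(h_{m+2}^{-1},h_{m+1}u^{-2})$. Hence, by
\eqref{eq:geom},
\[
 \|S_2\|_{L^q}\le\mu_N\sum_{m\ge\ell}
 \Big(\frac{h_{m+3}}{h_{m+2}}+\frac{h_{m+1}}{h_m}\Big)
 \le2\mu_N\sum_{m\ge\ell}\delta_m^{\kappa-1}\le C\mu_N .
\]

For $S_3$ we note that $V_m\le Z_{J_m}(t;0,h_m)$ and apply Lemma
\ref{lem:block} with $h=h_m$, $\tau=h_{m-\ell}$ and $\Lambda=1/h_{m+2}$. This
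is allowed, because $\Lambda h\ge1$ and
$h/\tau=\delta_{m-\ell}^{\kappa^\ell-1}\le\frac14$. The corresponding values
of $\varepsilon$ satisfy
\begin{equation}\label{eq:eps}
 \varepsilon_m=\frac{h_m^3}{h_{m+2}^{1+r}\,h_{m-\ell}}
 =t^{1-r}\delta_m^\gamma,\qquad
 \sum_{m\ge\ell}\varepsilon_m\le Ct^{1-r}\delta^\gamma .
\end{equation}
Split the indices $m\ge\ell$ into residue classes modulo $\ell+3$. Let
$m_1<m_2<\dots$ be one class and set $\G_{i-1}=\F_{t-h_{m_i-\ell}}$. This is
a filtration, and $\G_i=\F_{t-h_{m_i+3}}$. The variable $V_{m_i}$ depends
only on the values of $X$ up to time $t-h_{m_i+3}$, so it is
$\G_i$-measurable. The sets $J_m$ are disjoint, so that
$\sum_if_{J_{m_i}}\le f_{\ge N}$. Thus \eqref{eq:block2}, Lemma
\ref{lem:classical}(ii), \eqref{eq:apriori} and \eqref{eq:eps} give
\[
 \Big\|\sum_i\E[V_{m_i}\,|\,\G_{i-1}]\Big\|_{L^q}
 \le2q\mu_N+CM^2t^{1-r}\delta^\gamma .
\]
Since $q\ge1$, we also have $\sum_if_{J_{m_i}}^q\le f_{\ge N}^q$. Thus
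\eqref{eq:block1} and \eqref{eq:eps} give
\[
 \Big(\sum_i\|V_{m_i}\|_{L^q}^q\Big)^{1/q}
 \le C\mu_N+CM^2t^{1-r}\delta^\gamma .
\]
We apply Lemma \ref{lem:classical}(iii) and add the $\ell+3$ classes. This
shows $\|S_3\|_{L^q}\le C\mu_N+CM^2t^{1-r}\delta^\gamma$. As
$\log(1/\delta)>1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:space}]
We have $\|E(t)X_0\|_{\LO{1+r}}\le M$. Lemmas \ref{lem:reduce} and
\ref{lem:key} with $N=1$, together with \eqref{eq:mu}, therefore give
\[
 \|X(t)\|_{\LO{1+r}}^2
 \le CM^2\Big(\log\frac1\delta+t^{1-r}\delta^\gamma\Big),
 \qquad0<\delta\le\tfrac14 .
\]
Choose $\delta=\frac14$ if $r\le1$, and $\delta=\frac14(t/T)^{(r-1)/\gamma}$
if $r>1$. In both cases $t^{1-r}\delta^\gamma\le T^{1-r}$, and the asserted
bounds result.
\end{proof}

\section{Regularity in time}\label{sec:time}

Below the exponent $1+r$, the H\"older estimate of \cite[Th.~4.1]{KL} holds
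for all $r$. This needs only the usual semigroup calculation.

\begin{theorem}[Temporal regularity]\label{th:holder}
Let $r\ge0$ and $p\in[2,\infty)$, and let Assumptions
\ref{as:G}--\ref{as:X0} hold. For $s\in[0,1+r)$ and $0\le t_1<t_2\le T$,
\[
 \|X(t_2)-X(t_1)\|_{\LO{s}}
 \le C(s)M\,(t_2-t_1)^{\min(\frac12,\frac{1+r-s}2)} .
\]
\end{theorem}

\begin{proof}
By embedding we may assume $\nu:=s-r\in[0,1)$. Put $h=t_2-t_1$. By
\eqref{eq:sg} the initial value contributes at most $Mh^{(1-\nu)/2}$, and
\[
 \|A^\alpha(E(u+h)-E(u))\|\le C(\alpha)u^{-\alpha}\min(1,h/u).
\]
By \eqref{eq:apriori}, the norms of $F(X(\sigma))$ in $\LO{r-1}$ and of
$G(X(\sigma))$ in $L^p(\Omega;L^0_{2,r})$ are at most $CM$. We split the
integrals in \eqref{eq:mild} at $t_1$. The drift term then contributes at
most
\[
 C(s)M\Big(\int_0^hu^{-\frac{1+\nu}2}\dd u
 +\int_0^\infty u^{-\frac{1+\nu}2}\min(1,h/u)\dd u\Big),
\]
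and, by \eqref{eq:bdg}, the stochastic term at most
\[
 C(s)M\Big(\int_0^hu^{-\nu}\dd u
 +\int_0^\infty u^{-\nu}\min(1,h/u)^2\dd u\Big)^{1/2}.
\]
Both expressions are constant multiples of $Mh^{(1-\nu)/2}$.
\end{proof}

In the border case $s=1+r$, the arXiv version of \cite{KL} proves continuity
for $r=0$. It treats $r\in(0,1)$ and $p>2$ under a continuity hypothesis on
$G$, and leaves $p=2$ open. Lemma \ref{lem:key} covers all $r<2$ and all
$p\ge2$ at once.

\begin{theorem}\label{th:cont}
In the situation of Theorem \ref{th:space} assume that
$F\colon\dot H^r\to\dot H^{r-1}$ and $G\colon\dot H^r\to L^0_{2,r}$ are
continuous. Then $t\mapsto X(t)\in\LO{1+r}$ is continuous on $[0,T]$ if
$r\le1$, and on $(0,T]$ if $1<r<2$.
\end{theorem}

\begin{proof}
Let $\sigma_i\to\sigma$. By Theorem \ref{th:holder},
$X(\sigma_i)\to X(\sigma)$ in $\LO{r}$. The function $f_{\ge N}$ is
continuous on $\dot H^r$, so $f_{\ge N}(X(\sigma_i))\to f_{\ge N}(X(\sigma))$
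in probability. By \eqref{eq:growth} the $q$-th powers are uniformly
integrable. Hence $\sigma\mapsto\|f_{\ge N}(X(\sigma))\|_{L^q}$ is continuous
on $[0,T]$. These functions decrease pointwise to zero as $N\to\infty$, and
Dini's theorem shows that $\mu_N\to0$.

Let $\mathcal T=[0,T]$ if $r\le1$, and $\mathcal T=[t_0,T]$ with any $t_0>0$
otherwise. Lemmas \ref{lem:reduce} and \ref{lem:key} give
\[
 \sup_{t\in\mathcal T}\|\Pi_NX(t)\|_{\LO{1+r}}^2
 \le2\|\Pi_NX_0\|_{\LO{1+r}}^2+C\mu_N\log\frac1\delta
 +C(\mathcal T)M^2\delta^\gamma .
\]
Letting first $N\to\infty$ and then $\delta\to0$, we see that $(I-\Pi_N)X$
converges to $X$ in $\LO{1+r}$, uniformly on $\mathcal T$. Each $(I-\Pi_N)X$
is continuous in this norm by Theorem \ref{th:holder}. So is the limit.
\end{proof}

\section{Examples and optimality}\label{sec:opt}

We begin with an application of the case $r=1$.

\begin{example}
Let $\D\subset\R^d$ be a bounded domain that is smooth or convex, and let
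$A=-\Delta$ on $H=L^2(\D)$ with Dirichlet conditions. Let
$b_0,\dots,b_d,g\colon\R\to\R$ be Lipschitz continuous with $g(0)=0$, and let
$\sum_m\|w_m\|_{W^{1,\infty}(\D)}^2<\infty$. With independent Brownian
motions $\beta_m$ consider
\[
 \dd X+\Big[-\Delta X+b_0(X)+\sum_{i=1}^d\partial_i\,b_i(X)\Big]\dd t
 =\sum_mg(X)w_m\dd\beta_m .
\]
The Lipschitz conditions of Section \ref{sec:prel} are immediate, and the
chain rule gives the growth bounds with $r=1$. Moreover, composition with a
Lipschitz function is continuous on $H^1(\D)$ by a theorem of Marcus and
Mizel \cite{MM}. If $X_0\in\LO{2}$, then Theorems \ref{th:space} and
\ref{th:cont} yield
\[
 X\in C\big([0,T];L^p(\Omega;H^2(\D)\cap H^1_0(\D))\big).
\]
\end{example}

Finally we show that the restrictions in these two theorems are necessary,
already for the Laplacian on an interval.

\begin{theorem}[Optimality]\label{th:sharp}
Let $H=U=L^2(0,1)$, $Q=I$ and $F=0$, and let $-A$ be the Dirichlet Laplacian,
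so that $\lambda_n=\pi^2n^2$. Let $t_*\in(0,T]$. In each of the following
cases there are $X_0\in\{0,e_1\}$ and a Lipschitz map $G\colon H\to L^0_2$
with $\sup_{x\in H}\|G(x)\|_{L^0_{2,r}}<\infty$ for which the stated
conclusion holds.

(i) If $r\ge2$, then $X(t_*)\notin\dot H^{1+r}$ almost surely.

(ii) If $0<r<2$, then $X$ is discontinuous at $t_*$ in
$L^2(\Omega;\dot H^{1+r})$.

(iii) If $1<r<2$, then $\E[\|X(t_k)\|_{1+r}^2]\ge c\log(1/t_k)$ for some
$c>0$ and some sequence $t_k\downarrow0$.
\end{theorem}

\begin{proof}
In all cases $G$ reads the time from some coordinates of the solution, and
moves the noise to higher and higher frequencies as a given time approaches.
Write $x_n=(x,e_n)$. We take $G(x)e_n=g_n(x)e_n$, so that
\[
 X_n(t)=\ee^{-\lambda_nt}X_n(0)
 +\int_0^t\ee^{-\lambda_n(t-\sigma)}g_n(X(\sigma))\dd\beta_n(\sigma)
\]
with independent Brownian motions $\beta_n$. The map $G$ has the required
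properties if
\begin{itemize}
\item[(a)] the constant functions among the $g_n$ satisfy
$\sum n^{2r}g_n^2<\infty$, and
\item[(b)] the other $g_n$ have a common Lipschitz constant, satisfy
$|g_n|\le n^{-r}$, and at each $x$ at most one of them is nonzero.
\end{itemize}
Indeed, $\sum_n|g_n(x)-g_n(y)|^2$ then has at most two nonzero terms. All
$g_n$ that are not specified below are zero. We fix a Lipschitz function
$\chi\colon\R\to[0,1]$ that vanishes outside $(1,4)$ and equals $1$ on
$[\frac32,\frac72]$.

\emph{Proof of (i) and (ii).} Let $X_0=e_1$ and $g_1=0$, so that
$X_1(\sigma)=\ee^{-\pi^2\sigma}$. The function
\[
 \theta(x)=t_*+\pi^{-2}\log\max(x_1,\ee^{-\pi^2t_*})
\]
is Lipschitz continuous on $H$, and $\theta(X(\sigma))=t_*-\sigma$ for
$\sigma\le t_*$. Choose an integer $b\ge1$ with $br\ge2$ and set
\[
 g_n(x)=n^{-r}\chi(4^j\theta(x))\qquad\text{for }n=2^{bj},\ j\ge1 .
\]
Condition (b) holds because $4^j2^{-bjr}\le1$. For fixed $t\le t_*$ the
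variables $\lambda_n^{(1+r)/2}X_n(t)$, $n=2^{bj}$, are independent centered
Gaussians with variances
\[
 v_j(t)=\pi^{2r}\int_0^t\lambda_n\ee^{-2\lambda_nu}
 \chi\big(4^j(t_*-t+u)\big)^2\dd u .
\]
If $r\ge2$, take $b=1$. For all large $j$ we then have
\[
 v_j(t_*)=\pi^{2r+2}\int_1^4\ee^{-2\pi^2y}\chi(y)^2\dd y>0 .
\]
By the law of large numbers $\|X(t_*)\|_{1+r}=\infty$ almost surely, which is
(i).

For (ii) let $s_j=t_*-2\cdot4^{-j}$. Restricting the integral to
$u\le4^{-j}$ gives $v_j(s_j)\ge\frac12(1-\ee^{-2\pi^2})$ for large $j$. A
convergent sequence in $L^2(\Omega;\dot H^{1+r})$ has uniformly small tails
in the basis $(e_n)$. Hence $X(s_j)$ does not converge in this space.

\emph{Proof of (iii).} Here the time is read from the norm of a large group
of Gaussian coordinates. This norm is concentrated and grows like
$\sqrt\sigma$, so it moves fast near $\sigma=0$.

Let $X_0=0$ and fix an integer $b\ge15/(r-1)$. The index $k$ runs through all
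sufficiently large powers of $2$, and the constants $c,C>0$ do not depend on
it. Put
\[
 t_k=4^{-bk},\qquad d_k=64^k,\qquad\eta_k=d_k^{-1-r},
\]
and let $D_k$ be the set of the $d_k$ odd integers between $2d_k$ and $4d_k$.
We set $g_1=1$, and $g_n=\eta_k$ for $n\in D_k$. Condition (a) holds, as
$\sum_{n\in D_k}n^{2r}\eta_k^2\le C/d_k$. The odd coordinates of $X$ are
independent Gaussian processes. Define
\[
 R_k(x)^2=\sum_{n\in D_k}x_n^2,\qquad
 \rho_k(\sigma)^2=\E[R_k(X(\sigma))^2]
 =\eta_k^2\sum_{n\in D_k}\int_0^\sigma\ee^{-2\lambda_nu}\dd u ,
\]
with $R_k,\rho_k\ge0$. Since $b>15$, we have $\lambda_nt_k\le1$ for
$n\in D_k$. For $0<\sigma\le t_k$ it follows that
$(\rho_k^2)'(\sigma)\ge\ee^{-2}\eta_k^2d_k$, while
$\rho_k(\sigma)^2\le\eta_k^2d_kt_k$. Thus
\[
 \rho_k'(\sigma)\ge1/B_k,\qquad
 B_k:=2\ee^2\eta_k^{-1}(t_k/d_k)^{1/2}=2\ee^2\,2^{(6r+3-b)k}.
\]
Consequently
\[
 \theta_k(x)=t_k-\rho_k^{-1}\big(\min(R_k(x),\rho_k(t_k))\big)
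\]
is Lipschitz continuous on $H$ with constant $B_k$. The variances of the
$X_n(\sigma)$, $n\in D_k$, are at most $\eta_k^2t_k$ and add up to
$\rho_k(\sigma)^2$. Hence
\[
 \E\big[|R_k(X(\sigma))-\rho_k(\sigma)|^2\big]
 \le\frac{\operatorname{Var}(R_k(X(\sigma))^2)}{\rho_k(\sigma)^2}
 \le2\eta_k^2t_k ,
\]
and therefore
\begin{equation}\label{eq:clock}
 \E\big[|\theta_k(X(t_k-u))-u|^2\big]\le2B_k^2\eta_k^2t_k=Ct_k^2/d_k,
 \qquad0\le u<t_k .
\end{equation}

The numbers $n=2^{bk+j}$, $1\le j\le k$, are even and pairwise distinct. For
these we set
\[
 g_n(x)=n^{-r}\chi\big(n^2\theta_k(x)\big)\,\chi\big(2^{bk}x_1\big).
\]
For given $x$ the last factor is nonzero for at most one $k$, and then the
middle factor is nonzero for at most one $j$. The Lipschitz constant of $g_n$
is at most
\[
 C\big(n^{2-r}B_k+n^{-r}2^{bk}\big)
 \le C\big(2^{(5r+5-b(r-1))k}+1\big)\le C .
\]
So (b) holds.

Let $n=2^{bk+j}$ and $u\in[2n^{-2},3n^{-2}]$. Then $u\le\frac34t_k$ and
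$n^2t_k\le4^k$. By \eqref{eq:clock} and Chebyshev's inequality,
\[
 P\big(|n^2\theta_k(X(t_k-u))-n^2u|>\tfrac12\big)
 \le Cn^4t_k^2/d_k\le C4^{-k}\le\tfrac12 .
\]
The variable $2^{bk}X_1(t_k-u)$ is independent of $\theta_k(X(t_k-u))$. It is
a centered Gaussian with variance in $[\ee^{-2}/4,1]$, so it lies in
$[\frac32,\frac72]$ with probability at least $c$. Hence
$\E[g_n(X(t_k-u))^2]\ge cn^{-2r}$, and the It\^o isometry gives
\[
 \lambda_n^{1+r}\E[X_n(t_k)^2]
 \ge c\,n^2\int_{2n^{-2}}^{3n^{-2}}\ee^{-2\pi^2n^2u}\dd u\ge c .
\]
Summing over $j=1,\dots,k$ we get $\E[\|X(t_k)\|_{1+r}^2]\ge ck$. Since
$\log(1/t_k)=kb\log4$, this proves (iii).
\end{proof}

\begin{remarks}
1. Continuity of $G\colon H\to L^0_{2,r}$ does not restore \eqref{eq:KL} for
any $r>1$. Multiply the nonconstant $g_n$ by $j^{-1/2}$ in (i) and by
$k^{-1/4}$ in (iii). Then $G$ is a uniform limit of continuous maps into
$L^0_{2,r}$. In (i) the variances still have an infinite sum, and in (iii) we
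get $\E[\|X(t_k)\|_{1+r}^2]\ge c\sqrt k$. In particular, $t=0$ has to be
excluded in Theorem \ref{th:cont} when $r>1$.

2. Let $\Phi(\sigma)e_n=2^{-j}\chi(4^j(t_*-\sigma))e_n$ for $n=2^j$, and
$\Phi(\sigma)e_n=0$ otherwise. This deterministic integrand is bounded in
$L^0_{2,1}$. It is $\frac12$-H\"older continuous in $L^0_2$, because
$2^{-j}\min(1,4^jh)\le\sqrt h$. The computation in (i), with $r=b=1$, shows
that $\int_0^{t_*}E(t_*-\sigma)\Phi(\sigma)\dd W(\sigma)\notin\dot H^2$
almost surely. So the two properties of $G(X(\cdot))$ on which the proof in
\cite{KL} rests do not imply $\dot H^2$-regularity.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Ang} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy.
Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Bur} D.~L. Burkholder, \emph{Distribution function inequalities for
martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

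\bibitem{DZ} G. Da~Prato and J. Zabczyk, \emph{Stochastic Equations in
Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{HL} J. Hong and Z. Liu, \emph{Well-posedness and optimal regularity
of stochastic evolution equations with multiplicative noises}, J.
Differential Equations \textbf{266} (2019). Cited with the numbering of
arXiv:1708.06141.

\bibitem{HXT} J. Huang, A. Xiao and X. Tang, \emph{Optimal strong convergence
rates of explicit stabilized method for the Galerkin finite element
discretization SPDEs driven by multiplicative noise}, arXiv:2611.16932
(2026).

\bibitem{JR} A. Jentzen and M. R\"ockner, \emph{Regularity analysis for
stochastic partial differential equations with nonlinear multiplicative trace
class noise}, J. Differential Equations \textbf{252} (2012), 114--136.

\bibitem{Kruse} R. Kruse, \emph{Optimal error estimates of Galerkin finite
element methods for stochastic partial differential equations with
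multiplicative noise}, IMA J. Numer. Anal. \textbf{34} (2014), 217--251.

\bibitem{KL} R. Kruse and S. Larsson, \emph{Optimal regularity for semilinear
stochastic partial differential equations with multiplicative noise},
Electron. J. Probab. \textbf{17} (2012), no.~65, 1--19. Cited in the version
arXiv:1109.6487.

\bibitem{Kuw} K. Kuwada, \emph{Space-time Wasserstein controls and
Bakry--Ledoux type gradient estimates}, Calc. Var. Partial Differential
Equations \textbf{54} (2015), 127--161.

\bibitem{MM} M. Marcus and V.~J. Mizel, \emph{Every superposition operator
mapping one Sobolev space into another is continuous}, J. Funct. Anal.
\textbf{33} (1979), 217--229.

\bibitem{NT} J.~N. Naik and L.~P. Tripathi, \emph{Sharp error estimates for a
fully discrete finite element method for semilinear SPDEs with multiplicative
noise and nonsmooth initial data}, arXiv:2609.12485 (2026).

\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic maximal
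$L^p$-regularity}, Ann. Probab. \textbf{40} (2012), 788--812.

\end{thebibliography}

\end{document}
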